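\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{Problem}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\m}{\mathfrak m}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\tO}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\title{The $2$-dimensional matching problem beyond the constant term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the remainder in the expansion of the expected quadratic cost of random matching on a surface, in both the bipartite and the semi-discrete case. On a flat torus we show that the total cost equals the known logarithmic and constant terms up to $O(\log^Cn/n)$. On the square we reach the same precision after adding a boundary term proportional to $n^{-1/2}$. On an arbitrary closed surface we bound the remainder by $O(\log^Cn/\sqrt n)$. This improves the estimates of \cite{AG}, \cite{GHO} and \cite{Xu}.

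The main tool is an analysis of one step of the Jordan--Kinderlehrer--Otto scheme started from an empirical measure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Two independent samples from the same distribution are close to each other, and the cost of the best matching between them measures how close. In dimension two all scales between the interparticle distance and the size of the domain contribute equally to this cost. This makes the following question delicate.

\begin{problem}[Random Matching]
Let $M$ be a compact surface of area one, with area measure $\m$, and let $X_i,Y_i$ be independent points with law $\m$. Describe, as $n\to\infty$, the bipartite and the semi-discrete costs
\[
E_n^{\rm bi}=n\,\E\, W_2^2\Big(\frac1n\sum_{i=1}^n\delta_{X_i},\frac1n\sum_{i=1}^n\delta_{Y_i}\Big),\qquad
E_n^{\rm sd}=n\,\E\, W_2^2\Big(\frac1n\sum_{i=1}^n\delta_{X_i},\m\Big).
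\]
\end{problem}

\subsubsection*{The leading term}
The order of growth $\log n$ goes back to \cite{AKT}. The coefficients, $1/2\pi$ and $1/4\pi$, come from the linearization proposed in \cite{CLPS} and were established in \cite{AST}. Ambrosio and Glaudo \cite{AG} obtained the bipartite coefficient on every closed surface. On closed surfaces and on the square they also proved
\[
\Big|E_n^{\rm sd}-\frac{\log n}{4\pi}\Big|\le C\sqrt{\log n\,\log\log n}.
\]
Goldman, Huesmann and Otto \cite{GHO} lowered the right-hand side to $C\log\log n$ on the flat torus. General domains and densities are treated in \cite{AGoT}, and other powers of the distance in \cite{AGGT}.

\subsubsection*{The constant term}
Let $\Lambda_1\le\Lambda_2\le\dots$ be the positive eigenvalues of $-\Delta$ on $M$, with Neumann conditions on the square, and set
\[
h_M=\lim_{t\to0}\Big(\sum_{k\ge1}\frac{e^{-t\Lambda_k}}{\Lambda_k}-\frac1{4\pi}\log\frac1t\Big).
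\]
According to the predictions of \cite{CLPS,BCCDSS}, the next term is a universal constant plus $2h_M$ in the bipartite case, and another universal constant plus $h_M$ in the semi-discrete case. Xu \cite{Xu} has recently proved this with a polynomial rate. The remainder in \cite[Theorem 1]{Xu} is $O(n^{-1/180}\log n)$. That work also covers curved boundaries, nonuniform densities and samples with different laws, which we do not consider.

\subsubsection*{Beyond the constant term}
We return to the setting of \cite{AG} and ask how large the remainder is. Our answers are the following.

\begin{theorem}[Main Theorem for bipartite matching]\label{thm:bi}
There are absolute constants $\beta_{\rm bi},\beta'_{\rm bi}$ with the following property. Let $M$ be a smooth closed connected surface of area one, or the square $[0,1]^2$. Then, for some $C=C(M)$,
\[
E_n^{\rm bi}-\frac{\log n}{2\pi}-2h_M-\beta_{\rm bi}=
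\begin{cases}
O\big(\frac{\log^Cn}{n}\big)&\text{if $M$ is closed and flat},\\[3pt]
\frac{\beta'_{\rm bi}}{\sqrt n}+O\big(\frac{\log^Cn}{n}\big)&\text{if $M=[0,1]^2$},\\[3pt]
O\big(\frac{\log^Cn}{\sqrt n}\big)&\text{if $M$ is any closed surface}.
\end{cases}
\]
\end{theorem}

\begin{theorem}[Main Theorem for semi-discrete matching]\label{thm:sd}
There are absolute constants $\beta_{\rm sd},\beta'_{\rm sd}$ such that, for $M$ as above,
\[
E_n^{\rm sd}-\frac{\log n}{4\pi}-h_M-\beta_{\rm sd}=
\begin{cases}
O\big(\frac{\log^Cn}{n}\big)&\text{if $M$ is closed and flat},\\[3pt]
\frac{\beta'_{\rm sd}}{\sqrt n}+O\big(\frac{\log^Cn}{n}\big)&\text{if $M=[0,1]^2$},\\[3pt]
O\big(\frac{\log^Cn}{\sqrt n}\big)&\text{if $M$ is any closed surface}.
\end{cases}
\]
\end{theorem}

We expect $1/n$ to be the true order of the remainder, up to logarithms, on every closed surface. We fall short of this in two ways: on curved surfaces we only reach $n^{-1/2}$ (see Remark \ref{rem:curved}), and we prove no lower bound for the remainder. We also do not compute the constants, and we do not show that $\beta'_{\rm bi}$ and $\beta'_{\rm sd}$ are nonzero.

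The proof runs as follows. We rescale $M$ so that the sample $\mu$ has unit density.
\begin{enumerate}
\item We let the target density $\rho$ vary, at the price of $\tau$ times its entropy. The resulting minimum $\F_\tau$ is the value of one step of the scheme of \cite{JKO}. As $\tau\to\infty$ it increases to half the matching cost, and its derivative in $\tau$ is the entropy of the minimizer.
\item The minimizer moves mass by at most a power of $\log n$, and it is uniformly close to the solution of $\rho-\tau\Delta\rho=\mu$ (Section \ref{sec:flat}).
\item The minimizer is stable under perturbations of the cost. Its energy density essentially depends only on the sample within distance about $\sqrt\tau$ (Section \ref{sec:stab}).
\item The linear equation gives the entropy with relative error about $\tau^{-1/2}$. In expectation this error cancels to first order, and only $\tau^{-1}$ remains (Section \ref{sec:entropy}). This cancellation is responsible for the exponent $1$.
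\item After a random dilation the sample is locally a Poisson process. By locality we can then compare different values of $n$ and different surfaces (Section \ref{sec:sd}).
\end{enumerate}
In Section \ref{sec:bi} we treat the bipartite problem through an exact identity of Xu \cite{Xu}, which turns it into a semi-discrete problem with random masses.

Several other ideas are borrowed. Xu also splits the cost into a spectral term and an almost local functional, in that case the cost of transporting a sample to its own heat regularization. Our entropy penalty plays the role of the massive term used to estimate systematic errors in stochastic homogenization \cite{GlO,GNO}. The displacement bound is in the spirit of the variational regularity theory of \cite{GO,GHO21} and uses the hole-filling of \cite{Wid}. Lemma \ref{lem:margin} is a finite-difference form of the differentiability of the areas of Laguerre cells \cite{KMT}. Integration by parts in the sample points is used by Feng and Mordant \cite{FM} to find the fluctuations of the semi-discrete cost on the torus.

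\section{General Setting and Notation}
\subsection{Ambient manifold}
From now on $M$ is as in the main theorems, and $M_L$ is $M$ with all lengths multiplied by $L$. The number $L$ is always large and comparable to $\sqrt n$. We denote by $d$ the distance and by $dy$ the area measure of $M_L$, and we identify a density with the corresponding measure.

We write $A\lesssim B$ if $A\le CB$. We write $A\preceq B$, or $A=\tO(B)$, if $|A|\le C(\log L)^CB$. The constants depend only on the surfaces involved. A quantity is \emph{negligible} if it is $O(L^{-p})$ for every $p$, and an event is negligible if its probability is.

Let $P_s$ be the heat semigroup of $M_L$ (with Neumann conditions on the square) and $p_s$ its kernel. The bounds in \cite[Theorems 3.8 and 3.9]{AG} and the spectral gap give, after scaling, for $j\le2$,
\begin{equation}\label{eq:heat}
\begin{aligned}
|\nabla_y^jp_s(x,y)|&\lesssim s^{-1-j/2}e^{-d(x,y)^2/Cs}&&\text{if }s\le L^2,\\
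|\nabla_y^j(p_s(x,y)-L^{-2})|&\lesssim L^{-2-j}e^{-s/CL^2}&&\text{if }s\ge L^2.
\end{aligned}
\end{equation}
Let $(f_k)_{k\ge0}$ be orthonormal eigenfunctions of $-\Delta$ on $M_L$, with eigenvalues $\lambda_0=0$ and $\lambda_k=\Lambda_k/L^2$. By Weyl's law $\lambda_k$ is comparable to $k/L^2$. We put $\hat\nu_k=\int f_k\,d\nu$.

\subsection{Weighted samples}
We treat two models together, labelled by $\sigma\in\{1,2\}$. If $\sigma=1$ we set $w_i=1/n$. If $\sigma=2$ we let $(w_1,\dots,w_n)$ be uniform on the simplex $\{w_i\ge0,\ \sum w_i=1\}$ and independent of the points. In both cases
\begin{equation}\label{eq:En}
E_n=n\,\E\,W_2^2\Big(\sum_iw_i\delta_{X_i},\m\Big),\qquad r_n=E_n-\sigma\Big(\frac{\log n}{4\pi}+h_M\Big).
\end{equation}
The \emph{normalized sample} is the measure $\mu=n\sum_iw_i\delta_{X_i}$, with $X_i$ uniform on $M_L$ and $L^2=n$. By scaling, $E_n=n^{-1}\E\,W_2^2(\mu,1)$.

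\begin{definition}
A finitely supported measure $\mu$ on $M_L$ with total mass $L^2$ is \emph{well spread} if every unit ball contains at most $\log^2L$ atoms, every atom has mass at most $\log^2L$, and
\begin{equation}\label{eq:spread}
\|P_s\mu-1\|_\infty\le\frac{\log^4L}{\sqrt s}\qquad\text{for all }s\ge1.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:spread}
If $n/2\le L^2\le2n$ and the $X_i$ are uniform on $M_L$, then $L^2\sum_iw_i\delta_{X_i}$ is well spread outside a negligible event.
\end{lemma}
\begin{proof}
The first two conditions follow from the tail bounds for the binomial law and for $w_i$. Condition on masses not exceeding $\log^2L$. By \eqref{eq:heat}, $P_s\mu(x)-1$ is a sum of independent centered terms of size $O(\log^2L/s)$, with total variance $O(\log^2L/s)$. By Bernstein's inequality its modulus exceeds half the bound in \eqref{eq:spread} with probability at most $2e^{-\log^2L/C}$. A union bound over a net of polynomial size covers $x\in M_L$ and $1\le s\le L^3$. For $s\ge L^3$ the claim follows from \eqref{eq:heat}.
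\end{proof}

\subsection{The proximal problem}
Let $H(\rho)=\rho\log\rho-\rho+1$ and $c=\frac12d^2$. For a finitely supported measure $\mu$ and $\tau>0$ define
\begin{align}
\F_\tau(\mu)&=\min\Big\{\int c\,d\pi+\tau\int H(\rho)\,dy:\ \pi\text{ has marginals $\mu$ and $\rho\,dy$}\Big\}\label{eq:primal}\\
&=\max_\phi\Big\{\int\phi\,d\mu+\tau\int(1-e^{-\psi/\tau})\,dy\Big\},\quad\psi(y)=\min_{x\in\operatorname{supp}\mu}\big(c(x,y)-\phi(x)\big).\label{eq:dual}
\end{align}
The equality is standard convex duality. At the optimum $\rho=e^{-\psi/\tau}$, and $\pi$ is concentrated on the set where $\phi(x)+\psi(y)=c(x,y)$. Since $\rho\,dy$ has no atoms, we may take $\pi$ to be induced by a map $y\mapsto x(y)$. We call these objects \emph{the solution}. The same description holds for any Lipschitz cost.

Assume now that $\mu$ has mass $L^2$. Replacing $\mu$ by $\kappa\mu$ multiplies $\rho$ and $\pi$ by $\kappa$, and
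\begin{equation}\label{eq:homog}
\F_\tau(\kappa\mu)=\kappa\F_\tau(\mu)+\tau L^2H(\kappa).
\end{equation}
The function $\tau\mapsto\F_\tau(\mu)$ is concave and tends to $\frac12W_2^2(\mu,1)$. The entropy of the minimizer $\rho_\tau$ is a supergradient, hence
\begin{equation}\label{eq:integral}
\frac12W_2^2(\mu,1)=\F_T(\mu)+\int_T^\infty\int H(\rho_\tau)\,dy\,d\tau .
\end{equation}
The oscillation of $\psi$ is $O(L^2)$ and $\int e^{-\psi/\tau}=L^2$, so
\begin{equation}\label{eq:crude}
|\psi|+|\phi|\lesssim L^2.
\end{equation}
Because of \eqref{eq:crude} and $\int\rho=L^2$, the random variables whose expectations we take have polynomially bounded moments. We therefore discard negligible events without further comment.

Put $v(y)=\exp_y^{-1}x(y)$. Almost everywhere $v=-\nabla\psi$, that is, $\rho v=\tau\nabla\rho$. For a smooth function $\zeta$ set
\[
Z[\zeta]=\int\big(\zeta(x(y))-\zeta(y)-\nabla\zeta(y)\cdot v(y)\big)\rho\,dy .
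\]
An integration by parts gives
\begin{equation}\label{eq:EL}
\int\zeta\,d\mu-\int(\zeta-\tau\Delta\zeta)\rho\,dy=Z[\zeta],
\end{equation}
provided that on the square $\zeta$ satisfies the Neumann condition.

\section{Flatness of the Minimizer}\label{sec:flat}
We first build a competitor by the construction of \cite{AST,AG}.

\begin{lemma}\label{lem:competitor}
If $\mu$ is well spread, there is a coupling $\tilde\pi$ of $\mu$ and $dy$ that moves all but a negligible mass by at most $\log^7L$.
\end{lemma}
\begin{proof}
Let $s_0=\log^{10}L$. By \eqref{eq:heat}, the coupling $\mu(dx)p_{s_0}(x,y)\,dy$ moves only a negligible mass farther than $\frac12\log^7L$. Its second marginal satisfies $|P_{s_0}\mu-1|\le\frac12$. From \eqref{eq:heat} and \eqref{eq:spread} we get
\begin{equation}\label{eq:gradspread}
\|\nabla P_s\mu\|_\infty\lesssim s^{-1/2}\|P_{s/2}\mu-1\|_\infty\lesssim\frac{\log^4L}s\qquad(s\ge2),
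\end{equation}
with exponential decay for $s\ge L^3$. Thus $u=\int_{s_0}^\infty(P_s\mu-1)\,ds$ solves $-\Delta u=P_{s_0}\mu-1$ and has $|\nabla u|\lesssim\log^5L$. The flow of $-\nabla u/((1-t)P_{s_0}\mu+t)$, $0\le t\le1$, carries $P_{s_0}\mu$ to $dy$. It remains to compose the two couplings.
\end{proof}

\begin{proposition}\label{prop:flat}
There are a constant $A$ and a deterministic time $s\preceq1$ such that the following holds. If $\mu$ is well spread and $L\log^AL\le\tau\le L^{10}$, then, with $U=(1-\tau\Delta)^{-1}P_s\mu$,
\[
\|v\|_\infty\preceq1,\qquad\|\rho-U\|_\infty\preceq\tau^{-1},\qquad\|U-1\|_\infty+\|\rho-1\|_\infty\preceq\tau^{-1/2}.
\]
\end{proposition}
\begin{proof}
For the square, reflect $\mu$ to the flat torus of side $2L$. The even extension of the solution solves the reflected problem, because among the copies of an atom the one in the square is the closest to any point of the square. So we may assume that $M$ is closed.

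Let $D=\|v\|_\infty$. In the first three steps we assume $D\ge\log^8L$ and show that $D\preceq1$. The constants in these steps do not depend on $A$.

\emph{Step 1: a rough bound.} Take $(x_0,y_0)\in\operatorname{supp}\pi$ with $d(x_0,y_0)=D$, and let $z_0$ be a midpoint of $x_0$ and $y_0$. If $(x,y)\in\operatorname{supp}\pi$ and $d(x,z_0)\le D/10$, then $d(x,y)>D/10$. Otherwise $d(x_0,y)^2+d(x,y_0)^2\le0.85D^2$, which contradicts monotonicity. Lemma \ref{lem:competitor} gives $\mu(B(z_0,D/10))\gtrsim D^2$, so
\begin{equation}\label{eq:D4}
D^4\lesssim\int_{B(z_0,2D)}|v|^2\rho\,dy .
\end{equation}
Using $\tilde\pi$ in \eqref{eq:primal} shows that the right-hand side is $\tO(L^2)$. Hence $D^2\preceq L$.

\emph{Step 2: comparison with the linear equation.} Take $s=D^2$ for the moment, and apply \eqref{eq:EL} to
\[
\zeta=\int_0^\infty e^{-u}p_{s+\tau u}(x,\cdot)\,du.
\]
The left-hand side equals $U(x)-P_s\rho(x)$. By \eqref{eq:heat}, $\int\sup_{B(y,D)}|\nabla^2p_t(x,\cdot)|\,dy\lesssim1/t$ for $t\ge D^2$. Therefore $|Z[\zeta]|\lesssim D^2\|\rho\|_\infty\log L/\tau$. Also $|\rho-P_s\rho|\lesssim D\|\nabla\rho\|_\infty\le D^2\|\rho\|_\infty/\tau$. Finally \eqref{eq:spread} and \eqref{eq:gradspread} give $|U-1|\preceq\tau^{-1/2}$ and $|\nabla U|\preceq\tau^{-1}$. If $A$ is large, Step 1 lets us absorb $\|\rho\|_\infty$, and we obtain
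\begin{equation}\label{eq:rhoU}
\|\rho-U\|_\infty\lesssim\frac{D^2\log L}\tau,\qquad\frac12\le\rho\le2.
\end{equation}
Since $\psi=-\tau\log\rho$, for every ball
\begin{equation}\label{eq:osc}
\osc_{B(z,3r)}\psi\lesssim D^2\log L+\tO(r).
\end{equation}

\emph{Step 3: hole-filling.} Let $4D\le r\le r_1=D\log^kL$, where $k$ is a constant chosen below. Put $I_z(r)=\int_{B(z,r)}|\nabla\psi|^2$. Let $\eta$ be a cutoff equal to $1$ on $B(z,r)$, vanishing outside $B(z,2r)$, with $|\nabla\eta|\le1/r$. Let $a$ be the mean of $\psi$ on the annulus $\mathcal A=B(z,3r)\setminus B(z,r/2)$. We have $\phi+\psi\le c$, with equality $\pi$-almost everywhere, and $\pi,\tilde\pi$ have the same first marginal. Hence
\[
\int\eta(x)c\,d(\pi-\tilde\pi)\le\int(\eta(x)-\eta(y))(\psi(y)-a)\,d(\pi-\tilde\pi)+\int\eta\,(\psi-a)(\rho-1)\,dy .
\]
The terms containing $\tilde\pi$, together with the last integral, are
\[
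\tO\Big(r^2+\big(r+r^2\|\rho-1\|_\infty\big)\osc_{B(z,3r)}\psi\Big)=\tO\big(D^3+D^6/\tau\big).
\]
Call this bound $\mathcal R$. The Cauchy--Schwarz inequality on the remaining term gives
\begin{equation}\label{eq:cacc}
I_z(r/2)\lesssim r^{-1}\|\psi-a\|_{L^2(\mathcal A)}\big(I_z(3r)-I_z(r/2)\big)^{1/2}+\mathcal R .
\end{equation}

We use \eqref{eq:cacc} twice. First take $r=r_1$ and let $I^*=\sup_zI_z(3r_1)$. A covering argument gives $I^*\lesssim\sup_zI_z(r_1/2)$, so \eqref{eq:osc} and \eqref{eq:cacc} imply $I^*\lesssim D^4\log^2L+\tO(\mathcal R)$. Next, the Poincar\'e inequality on $\mathcal A$ turns \eqref{eq:cacc} into
\[
I_z(r/2)\le\vartheta I_z(3r)+\mathcal R,
\]
with $\vartheta<1$ depending only on $M$. Iterate this from $r=4D$ up to $r_1$, and fix $k$ so that the accumulated factor is at most $\log^{-3}L$. With \eqref{eq:D4} we find
\[
D^4\lesssim\frac{D^4}{\log L}+\tO\big(D^3+D^6/\tau\big).
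\]
For $A$ large the terms $D^4/\log L$ and $\tO(D^6/\tau)$ can be absorbed, and so $D\preceq1$.

\emph{Step 4.} In all cases $D$ is at most a fixed power of $\log L$. Repeating Step 2 with this power in place of $D$ proves the other estimates.
\end{proof}

\section{Stability and Locality}\label{sec:stab}
Fix $D_0=\log^{C_0}L$, with $C_0$ so large that Proposition \ref{prop:flat} gives $\|v\|_\infty\le D_0/10$. A solution is \emph{regular} if $d(x(y),y)\le D_0$ and $\frac12\le\rho\le2$ almost everywhere. Cover $M_L$ by unit balls $B$ with bounded overlap. For functions $f(x,y)$ and tensor fields $u(x)$ put
\begin{gather*}
[f]_B=\sup\big\{|f|+|\nabla_xf|+|\nabla_yf|:\ y\in B,\ d(x,y)\le3D_0\big\},\qquad[f]^2=\sum_B[f]_B^2,\\
\|u\|_*^2=\sum_B\ \sup_{d(x,B)\le3D_0}|u(x)|^2 .
\end{gather*}
Elliptic regularity and the Sobolev embedding on unit balls give, for $j\le3$,
\begin{equation}\label{eq:star}
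\|\nabla^j\zeta\|_*\preceq\|(-\Delta)^{j/2}\zeta\|_2\qquad\text{if }\zeta\in\operatorname{span}\{f_k:0<\lambda_k\le1\}.
\end{equation}

We now compare the solutions for the costs $c=\frac12d^2$ and $c'=c+\delta$, with the same $\mu$ and $\tau$. Primes refer to $c'$. Write $x=x(y)$, $x'=x'(y)$ and
\begin{gather*}
\varphi=\phi'-\phi,\qquad\theta=\psi'-\psi,\qquad q=d(x,x'),\\
g=c(x',y)-\phi(x')-\psi(y)\ge0,\qquad g'=c'(x,y)-\phi'(x)-\psi'(y)\ge0 .
\end{gather*}
By these definitions,
\begin{equation}\label{eq:varphi}
\varphi(x')=\delta(x',y)+g-\theta,\qquad\varphi(x)=\delta(x,y)-g'-\theta .
\end{equation}
For any weight $\omega$ we have $\int\omega(x')\varphi(x')\rho'=\int\omega(x)\varphi(x)\rho$, since both sides equal $\int\omega\varphi\,d\mu$. Inserting \eqref{eq:varphi},
\begin{multline}\label{eq:key}
\int\omega(x')g\rho'+\omega(x)g'\rho+\omega(x)\theta(\rho-\rho')\\
=\int(\omega(x')-\omega(x))\theta\rho'+\int\omega(x)\delta(x,y)\rho-\omega(x')\delta(x',y)\rho' .
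\end{multline}
For regular solutions $|\rho-\rho'|\lesssim|\theta|/\tau$ and $\theta(\rho-\rho')\gtrsim\theta^2/\tau$. The left-hand side therefore controls
\[
\D_B=\int_B\Big(g+g'+\frac{\theta^2}\tau\Big)\,dy .
\]

\begin{lemma}\label{lem:margin}
If both solutions are regular, $\tau\ge1$, and unit balls contain $\tO(1)$ atoms, then
\[
\int_Bq\preceq\D_B^{1/2},\qquad\int_B|\nabla\theta|\preceq\D_B^{1/2}+[\delta]_B,\qquad\int_B|f(x',y)\rho'-f(x,y)\rho|\preceq[f]_B\D_B^{1/2}.
\]
\end{lemma}
\begin{proof}
For distinct atoms $x_i,x_j$ let $S_{ij}=\{y\in B:x(y)=x_i,\ x'(y)=x_j\}$ and $d_{ij}=d(x_i,x_j)$. Only $\tO(1)$ of these sets have positive area. On $S_{ij}$ the function $g$ equals $c(x_j,\cdot)-c(x_i,\cdot)$ plus a constant. In normal coordinates, this difference has derivative at least $d_{ij}/2$ in a fixed direction throughout $B$. Thus $|\{y\in S_{ij}:g\le t\}|\lesssim t/d_{ij}$, which implies $\int_{S_{ij}}g\gtrsim d_{ij}|S_{ij}|^2$. Therefore
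\[
\Big(\int_Bq\Big)^2=\Big(\sum d_{ij}|S_{ij}|\Big)^2\preceq\sum d_{ij}|S_{ij}|^2\lesssim\D_B .
\]
The second estimate follows from $\nabla\theta=\nabla_yc'(x',y)-\nabla_yc(x,y)$. In the third, the integrand is $\lesssim[f]_B(q+|\theta|/\tau)$.
\end{proof}

\begin{proposition}[Stability]\label{prop:stab}
Under the assumptions of Lemma \ref{lem:margin},
\[
\sum_B\D_B\preceq[\delta]^2,\qquad\Big|\int f\,d(\pi'-\pi)\Big|\preceq[f]\,[\delta].
\]
\end{proposition}
\begin{proof}
With $\omega=1$, \eqref{eq:key} and Lemma \ref{lem:margin} give $\sum\D_B\preceq\sum[\delta]_B\D_B^{1/2}$. Both claims follow from the Cauchy--Schwarz inequality.
\end{proof}

The \emph{energy density} of a solution is $e=c(x(y),y)\rho+\tau H(\rho)$, so that $\F_\tau=\int e\,dy$. Call $\mu$ \emph{admissible} if it is $\kappa$ times a well spread measure, with $|\kappa-1|\le\log^2L/L$. For such $\mu$ and $L\log^AL\le\tau\le L^2$, Proposition \ref{prop:flat} gives
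\begin{equation}\label{eq:ebound}
\|v\|_\infty\preceq1,\qquad|\rho-1|\preceq\tau^{-1/2},\qquad0\le e\preceq1 .
\end{equation}

\begin{proposition}[Locality]\label{prop:local}
There is a constant $A'$ with the following property. Let $\mu$ on $M_L$ and $\mu'$ on $M'_{L'}$ be admissible, with $L/4\le L'\le4L$ and $\tau$ in the above range for both. Let $R\ge\sqrt\tau\log^{A'}L$. Suppose that an area-preserving diffeomorphism identifies $B(z,2R)\subset M_L$ with an open subset of $M'_{L'}$, changes lengths by a factor at most $2$, and identifies the restrictions of $\mu$ and $\mu'$. Suppose also that the two costs satisfy $[c'-c]_B\le\alpha$ for the balls $B$ meeting $B(z,3R/2)$. Then
\[
\frac1\tau\int_{B(z,\sqrt\tau)}|e-e'|\,dy\preceq\alpha+\frac1\tau .
\]
\end{proposition}
\begin{proof}
Let $\ell=\sqrt\tau\log^{A'-2}L$ and $\omega=(e^{-d(\cdot,z)/\ell}-e^{-R/\ell})_+$. Identity \eqref{eq:key} holds for this weight, since it only involves atoms in $B(z,R)$ and points within $D_0$ of them. Let $\omega_B=e^{-d(B,z)/\ell}$, and let sums run over the balls meeting $B(z,R+D_0)$. As $e^{-R/\ell}$ is negligible, \eqref{eq:key} and Lemma \ref{lem:margin} give, up to a negligible error,
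\[
\sum\omega_B\D_B\preceq\sum\omega_B\Big(\frac1\ell\int_B|\theta|q+\alpha\D_B^{1/2}\Big).
\]
Let $\theta_B$ be the mean of $\theta$ on $B$, so that $|\theta_B|\lesssim(\tau\D_B)^{1/2}$. We use the planar inequality $\|\theta-\theta_B\|_{L^2(B)}\lesssim\int_B|\nabla\theta|$, together with $\|q\|_{L^2(B)}^2\le2D_0\int_Bq$. They yield
\[
\int_B|\theta|q\preceq\sqrt\tau\,\D_B+\big(\D_B^{1/2}+\alpha\big)\D_B^{1/4}.
\]
If $A'$ is large, the contribution of $\sqrt\tau\,\D_B/\ell$ is absorbed by the left-hand side. Young's inequality on the other terms then gives
\[
\sum\omega_B\D_B\preceq(\alpha^2+\ell^{-4})\sum\omega_B\preceq\tau(\alpha^2+\tau^{-2}).
\]
By \eqref{eq:ebound}, $\tau|H(\rho)-H(\rho')|\preceq|\theta|/\sqrt\tau$. Hence $\int_B|e-e'|\preceq\D_B^{1/2}+\alpha$. Summing over the $O(\tau)$ balls that meet $B(z,\sqrt\tau)$ concludes the proof.
\end{proof}

\section{The Expected Entropy}\label{sec:entropy}
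In this section $\mu$ is the normalized sample, $L^2=n$ and $L\log^AL\le\tau\le L^{10}$. By \eqref{eq:EL},
\begin{equation}\label{eq:modes}
(1+\tau\lambda_k)\hat\rho_k=\hat\mu_k-Z[f_k].
\end{equation}
The next proposition is the cancellation announced in the introduction. For comparison, a pathwise estimate only gives $\lambda_k^{1/2}$, on average over comparable eigenvalues.

\begin{proposition}\label{prop:cov}
If $0<\lambda_k\le1$, then $\big|\E\big[\hat\mu_kZ[f_k]\big]\big|\preceq\lambda_k$.
\end{proposition}
\begin{proof}
Write $\zeta=f_k$, $\lambda=\lambda_k$, $Z=Z[\zeta]$ and $N=\sum_i\zeta(X_i)$, and drop the index from $\hat\mu_k$ and $\hat\rho_k$. We prove here, for both values of $\sigma$, that
\begin{equation}\label{eq:NZ}
|\E[NZ]|\preceq\lambda .
\end{equation}
If $\sigma=1$, then $\hat\mu=N$ and this is the claim. The case $\sigma=2$ is completed in Section \ref{sec:bi}. The idea is to regard $Z$ as the derivative of $\F_\tau$ under a perturbation of the cost. Pathwise statements refer to the event that $\mu$ is well spread.

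\emph{Step 1: the perturbed problem.} Let
\[
b(x,y)=\zeta(x)-\zeta(y)-\nabla\zeta(y)\cdot\exp_y^{-1}x,
\]
cut off smoothly where $d(x,y)$ exceeds a small multiple of $L$. Then $Z=\int b\,d\pi$ and $|b|+|\nabla b|\lesssim L$. Put $\eps=L^{-100}$ and $c'=c+\eps b$.

The solution for $c'$ is regular. Indeed, \eqref{eq:key} with $\omega=1$ gives $\int\theta(\rho-\rho')\lesssim\eps L^3$. The integrand is $\gtrsim\min(\theta^2,1)/\tau$, and $\theta$ is $O(L)$-Lipschitz. This forces $|\theta|\le1$, hence $\frac12\le\rho'\le2$. Moreover $\phi'(x')\le-\psi'(x')$, so
\[
\tfrac12d(x',y)^2\le\psi'(y)-\psi'(x')+1\le\|v\|_\infty\,d(x',y)+3,
\]
and $d(x',y)\le D_0$.

The curvature of $M_L$ is $O(L^{-2})=O(\lambda)$. For $d(x,y)\le3D_0$ and $v=\exp_y^{-1}x$, Taylor's formula therefore gives, up to parallel transport,
\begin{align*}
\nabla_xb&=\nabla^2\zeta(y)v+O\big(|v|^2(|\nabla^3\zeta|+\lambda|\nabla\zeta|)\big),\\
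\nabla_yb&=-\nabla^2\zeta(y)v+O\big(\lambda|v|^2|\nabla\zeta|\big),
\end{align*}
where the derivatives in the errors are suprema along the geodesic. By \eqref{eq:star} we have $[b]\preceq\lambda$, and the same holds for $b^*(x,y)=b(y,x)$. Proposition \ref{prop:stab} now gives
\begin{equation}\label{eq:resp}
\sum_B\D_B\preceq\eps^2\lambda^2,\qquad\Big|\int b\,d(\pi'-\pi)\Big|+\Big|\int b^*\,d(\pi'-\pi)\Big|\preceq\eps\lambda^2 .
\end{equation}
Let $F$ be the minimum in \eqref{eq:primal} for $c'$ minus the minimum for $c$. It lies between $\eps\int b\,d\pi'$ and $\eps\int b\,d\pi$, so
\begin{equation}\label{eq:FZ}
F=\eps Z+\tO(\eps^2).
\end{equation}

\emph{Step 2: the first-order term.} Set $\Omega=\frac12|\nabla\zeta|^2$ and $G=\int\nabla\Omega\cdot v\,\rho\,dy$. The expansions above and \eqref{eq:star} give
\begin{equation}\label{eq:G}
\int\nabla\zeta(x)\cdot\nabla_xb\,d\pi'=G+\tO(\lambda^2),\qquad\int\nabla\zeta(y)\cdot\nabla_yb\,d\pi'=-G+\tO(\lambda^2).
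\end{equation}
Here we replaced $\pi'$ by $\pi$, which costs only $\tO(\eps L)$ by Proposition \ref{prop:stab}.

By the definition of $Z[\Omega]$, we have $G=\int\Omega\,d(\mu-\rho)-Z[\Omega]$, and $Z[\Omega]=\tO(\lambda^2)$ by \eqref{eq:star}. Now $\E\mu=\E U=1$, $|\rho-U|\preceq1/\tau$ and $\int\Omega=\lambda/2$. Hence $|\E G|\preceq\lambda^2+\lambda/\tau$, that is,
\begin{equation}\label{eq:EG}
\frac\tau{1+\tau\lambda}|\E G|\preceq\lambda .
\end{equation}

For the perturbed solution $\rho'v'=\tau\nabla\rho'+\eps\rho'\nabla_yb$. The analogue of \eqref{eq:modes} is thus
\[
\hat\mu-(1+\tau\lambda)\hat\rho'=\int b\,d\pi'+\eps\int\nabla\zeta(y)\cdot\nabla_yb\,d\pi' .
\]
Subtracting \eqref{eq:modes} and using \eqref{eq:resp} and \eqref{eq:G}, we get
\begin{equation}\label{eq:drho}
(1+\tau\lambda)(\hat\rho'-\hat\rho)=\eps G+\tO(\eps\lambda^2).
\end{equation}

\emph{Step 3: integration by parts.} The function $F$ is Lipschitz in the points, and $\nabla\zeta$ is tangent to the boundary if there is one. Hence
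\[
\lambda\,\E[NF]=\E\sum_i\nabla\zeta(X_i)\cdot\nabla_{X_i}F .
\]
At points where both minima are differentiable, \eqref{eq:primal} shows that the sum equals
\[
\int\nabla\zeta(x)\cdot\nabla_xc\,d(\pi'-\pi)+\eps\int\nabla\zeta(x)\cdot\nabla_xb\,d\pi' .
\]
Since $\nabla\zeta(x)\cdot\nabla_xc=\zeta(x)-\zeta(y)+b^*(x,y)$, by \eqref{eq:resp}, \eqref{eq:G} and \eqref{eq:drho} this is
\[
-(\hat\rho'-\hat\rho)+\eps G+\tO(\eps\lambda^2)=\eps\frac{\tau\lambda}{1+\tau\lambda}G+\tO(\eps\lambda^2).
\]
Take expectations and divide by $\eps\lambda$. Then \eqref{eq:FZ} and \eqref{eq:EG} give \eqref{eq:NZ}.
\end{proof}

\begin{proposition}\label{prop:entropy}
We have
\[
\E\int H(\rho)\,dy=\frac\sigma2\sum_{k\ge1}\frac1{(1+\tau\lambda_k)^2}+\tO\Big(\frac{L^2}{\tau^2}\Big).
\]
\end{proposition}
\begin{proof}
By Proposition \ref{prop:flat},
\[
H(\rho)=\tfrac12(\rho-1)^2-\tfrac16(U-1)^3+\tO(\tau^{-2}).
\]
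We can write $U(x)-1=n\sum_iw_iK(X_i)$, where $K$ has mean zero, $\|K\|_1\le2$ and, by \eqref{eq:heat}, $\|K\|_\infty\preceq1/\tau$. By independence, $|\E(U(x)-1)^3|\lesssim\int|K|^3\preceq\tau^{-2}$.

It remains to evaluate $\int(\rho-1)^2=\sum_{k\ge1}\hat\rho_k^2$. The modes with $\lambda_k>1$ contribute at most $\int|\nabla\rho|^2\preceq L^2/\tau^2$. Their contribution to the sum in the statement is $O(L^2/\tau^2)$ as well. For the other modes we square \eqref{eq:modes} and treat the three resulting terms.

First, $\E\hat\mu_k^2=n\,\E\sum_iw_i^2=\sigma+O(1/n)$, and $n^{-1}\sum_{k\ge1}(\tau\lambda_k)^{-2}\lesssim L^2/\tau^2$. Second, Proposition \ref{prop:cov} gives
\[
\sum_{0<\lambda_k\le1}\frac{|\E[\hat\mu_kZ[f_k]]|}{(1+\tau\lambda_k)^2}\preceq\frac1{\tau^2}\sum_{0<\lambda_k\le1}\frac1{\lambda_k}\preceq\frac{L^2}{\tau^2}.
\]
Third, for $\zeta$ as in \eqref{eq:star} we have $|Z[\zeta]|\preceq L\|\nabla^2\zeta\|_*\preceq L\|\Delta\zeta\|_2$. By duality $\sum_{0<\lambda_k\le1}\lambda_k^{-2}Z[f_k]^2\preceq L^2$, so these terms also contribute $\tO(L^2/\tau^2)$.
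\end{proof}

Define $S_M(t)=\sum_{k\ge1}\dfrac1{\Lambda_k(1+t\Lambda_k)}$.

\begin{corollary}\label{cor:reduction}
If $L\log^AL\le T\le L^2$, then
\[
E_n=\frac2n\,\E\,\F_T(\mu)+\sigma S_M(T/n)+\tO(1/T).
\]
\end{corollary}
\begin{proof}
Insert Proposition \ref{prop:entropy} in \eqref{eq:integral}, and use $\int_T^\infty(1+\tau\lambda)^{-2}d\tau=1/(\lambda(1+T\lambda))$. For $\tau\ge L^{10}$, \eqref{eq:crude} bounds the entropy by $O(L^6/\tau^2)$, and the spectral sum is $O(L^4/\tau^2)$. This range therefore contributes $O(L^{-4})$.
\end{proof}

\section{Semi-discrete Matching}\label{sec:sd}
We prove the expansion of $E_n$ for both values of $\sigma$. To compare different $n$ we need samples with the same local law, and we obtain them by a random dilation.

\begin{definition}
Let $L^2$ have the Gamma law with shape $n+1$ and scale $1$. The \emph{dilated sample} is $\mu=\sum_{i=1}^nm_i\delta_{X_i}$, where, given $L$, the $X_i$ are independent and uniform on $M_L$. The masses equal $1$ if $\sigma=1$. If $\sigma=2$ they are independent standard exponentials, independent of everything else. We set
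\[
\Phi_n(M,\tau)=\E\big[\F_\tau(\mu)/L^2\big].
\]
\end{definition}

Let $m=\sum m_i$. The vector $(m_i/m)$ has the law of $(w_i)$ and is independent of $m$. By Lemma \ref{lem:spread}, the dilated sample is admissible outside a negligible event, with $\kappa=m/L^2$.

\begin{lemma}\label{lem:poisson}
Let $Q\subset M_L$ be a region, possibly depending on $L$, with fixed area $a\le n/2$. Let $K$ be the number of points in $Q$. Up to a negligible error in total variation, the points in $Q$ form a Poisson process of unit intensity and, given these points and their masses, $L^2-a$ has the Gamma law with shape $n+1-K$.
\end{lemma}
\begin{proof}
For $u\ge a$ and $k\le n$, the joint density of $(K,L^2)$ at $(k,u)$ is
\[
\binom nk\frac{a^k(u-a)^{n-k}}{u^n}\cdot\frac{u^ne^{-u}}{n!}=\frac{a^ke^{-a}}{k!}\cdot\frac{(u-a)^{n-k}e^{-(u-a)}}{(n-k)!}.
\]
Given $(K,L)$, the points are uniform in $Q$. The excluded values have negligible probability.
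\end{proof}

\begin{lemma}\label{lem:Phi}
If $\sqrt n\log^{A+1}n\le\tau\le n/\log^4n$, then
\[
2\Phi_n(M,\tau)=r_n+\frac\sigma{4\pi}(\log\tau-\gamma)+\varrho+\tO(1/\tau).
\]
Here $r_n$ is defined in \eqref{eq:En} and $\gamma$ is Euler's constant. The term $\varrho$ is $0$ on closed flat surfaces, $\sigma\big(\frac12\sqrt{\tau/n}+\frac14\tau/n\big)$ on the square, and $O(\tau/n)$ on any closed surface.
\end{lemma}
\begin{proof}
Rescaling $\mu/\kappa$ from $M_L$ to $M_{\sqrt n}$ produces a normalized sample $\bar\mu$, independent of $(m,L)$. By \eqref{eq:homog} and scaling,
\[
\frac{\F_\tau(\mu)}{L^2}=\frac m{n^2}\F_{\tau n/L^2}(\bar\mu)+\tau H(\kappa).
\]
We have $\E m=n$. The moments of $\kappa-1$ of order $2,3,4$ are $\sigma/n+O(n^{-2})$, $O(n^{-2})$ and $O(n^{-2})$, so $2\E H(\kappa)=\sigma/n+O(n^{-2})$. Applying Corollary \ref{cor:reduction} conditionally on $L$,
\[
2\Phi_n(M,\tau)=E_n-\sigma\,\E\,S_M(\tau/L^2)+\sigma\tau/n+\tO(1/\tau).
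\]
Now insert Lemma \ref{lem:spectral}, and use $\E\log L^2=\log n+O(1/n)$, $\E L^{-1}=n^{-1/2}+O(n^{-3/2})$ and $\E L^{-2}=1/n$.
\end{proof}

\begin{theorem}\label{thm:general}
There are constants $\beta_\sigma,\beta'_\sigma$, depending only on $\sigma$, such that
\begin{itemize}
\item $r_n=\beta_\sigma+\tO(1/n)$ on closed flat surfaces;
\item $r_n=\beta_\sigma+\tO(n^{-1/2})$ on every closed surface;
\item $r_n=\beta_\sigma+\beta'_\sigma n^{-1/2}+\tO(1/n)$ on the square.
\end{itemize}
\end{theorem}
For $\sigma=1$ this is Theorem \ref{thm:sd}.

\begin{proof}
Fix a large $n_0$ and let $n_0\le n\le4n_0$. We will use the two times
\[
\tau_+=n_0/\log^{2A'+4}n_0,\qquad\tau_-=\sqrt{n_0}\log^{A+2}n_0 .
\]
In either case put $R=\sqrt\tau\log^{A'}n_0$, so that $R\le\sqrt{n_0}/\log^2n_0$. By Lemma \ref{lem:poisson}, two dilated samples can be coupled so that, outside a negligible event, they agree in prescribed regions of area $O(R^2)$ identified by an area-preserving map. We make them conditionally independent given the common part.

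\emph{Step 1: closed surfaces.} Around each $z\in M_L$ there is an area-preserving chart in which the metric is $I+O(|x|^2/L^2)$, with first derivatives $O(|x|/L^2)$ and second derivatives $O(L^{-2})$. To construct it, start from normal coordinates with area density $J$, and replace $x_1$ by $\int_0^{x_1}J(t,x_2)\,dt$. On $B(z,2R)$ this chart identifies $M_L$ with a piece of a flat torus. The costs then satisfy $[c'-c]_B\le\alpha$, with $\alpha=0$ if $M$ is flat and $\alpha\preceq\tau/n$ in general.

Let $V_z$ be the mean of $e$ over the coordinate disc of radius $\sqrt\tau$ centered at $z$. This disc differs from $B(z,\sqrt\tau)$ by a set of relative area $O(\alpha)$. By \eqref{eq:ebound} and Fubini's theorem, the mean of $V_z$ over $z$ is $\F_\tau/L^2+\tO(\alpha)$.

Couple the sample near $z$ with the dilated sample of $n_0$ points on the standard torus $\mathbb T^2$. Proposition \ref{prop:local} and the translation invariance of the latter give
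\begin{equation}\label{eq:compare}
\Phi_n(M,\tau)=\Phi_{n_0}(\mathbb T^2,\tau)+\tO(\alpha+1/\tau).
\end{equation}
If $M$ is flat, take $\tau=\tau_+$. Lemma \ref{lem:Phi} yields $r_n(M)=r_{n_0}(\mathbb T^2)+\tO(1/n_0)$. For $M=\mathbb T^2$ these errors are summable along dyadic values of $n_0$, so $r_n(\mathbb T^2)=\beta_\sigma+\tO(1/n)$ for some $\beta_\sigma$. The same expansion follows for every flat $M$. For general $M$ take $\tau=\tau_-$. Then $\alpha$, $\varrho$ and $1/\tau$ are all $\tO(n^{-1/2})$, which proves the second claim.

\emph{Step 2: the constant term on the square.} Take $\tau=\tau_-$. The points within $3R$ of the boundary make up a fraction $\tO(n^{-1/4})$ of the square, and $e\preceq1$ there. Step 1 applies at all other points, so \eqref{eq:compare} holds with error $\tO(n^{-1/4})$. By Lemma \ref{lem:Phi}, $r_n\to\beta_\sigma$.

\emph{Step 3: the boundary term.} Take $\tau=\tau_+$. Let $\chi=R^{-1}\mathbf 1_{[-R/2,R/2]}$ and $\chi_0(t)=1-\int_{10R}^\infty\chi(t-s)\,ds$. On $[0,L]$,
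\[
1=\chi_0(t)+\chi_0(L-t)+\int_{10R}^{L-10R}\chi(t-s)\,ds .
\]
Multiply these partitions in the two coordinates. This writes $\F_\tau/L^2$ as a sum of a bulk part, four edge parts and four corner parts. Each part is an average, over positions, of integrals $V=\int\eta e\,dy$, where $\eta$ is a translate or reflection of
\[
\chi\otimes\chi,\qquad R^{-1}\chi\otimes\chi_0,\qquad R^{-2}\chi_0\otimes\chi_0
\]
respectively. The coefficients of the three kinds of parts are $(1-20R/L)^2$, $(R/L)(1-20R/L)$ and $(R/L)^2$. So it suffices to study $\E[(R/L)^jV]$ for $j\in\{0,1,2\}$.

In each case $0\le\eta\le R^{-2}$. The $3R$-neighbourhood of $\operatorname{supp}\eta$ in the square is isometric to a fixed region $Q$, of area $a=O(R^2)$, which depends neither on $L$ nor on the position. Let $V_0$ be an integral of the same kind, at a fixed position, for the dilated sample of $n_0$ points on the square. Couple the two samples in $Q$. Covering $\operatorname{supp}\eta$ by balls of radius $\sqrt\tau$, Proposition \ref{prop:local} gives $V=V_0+\tO(1/\tau)$. Also $V_0\preceq1$.

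Outside a negligible event $|K-a|\preceq\sqrt n$. By Lemma \ref{lem:poisson} and a Taylor expansion, the conditional mean of $L^{-j}$ given the common part is then
\[
n^{-j/2}\Big(1+\frac j2\,\frac{K-a}n+\tO(1/n)\Big).
\]
By conditional independence,
\[
\E[(R/L)^jV]=R^jn^{-j/2}\Big(\E V_0+\frac j{2n}\E[(K-a)V_0]\Big)+\tO(1/n_0).
\]
The numbers $R$, $\E V_0$ and $\E[(K-a)V_0]$ depend on $n_0$ but not on $n$. Together with Lemma \ref{lem:Phi}, this shows that for $n_0\le n\le4n_0$ the sequence $r_n$ agrees, up to $\tO(1/n_0)$, with a polynomial of degree at most $4$ in $n^{-1/2}$. Lemma \ref{lem:interp} gives the expansion, and Step 2 identifies its constant term.
\end{proof}

\begin{remark}\label{rem:curved}
Corollary \ref{cor:reduction} has the precision $\tO(1/n)$ on every closed surface when $T$ is close to $n$. The loss on curved surfaces comes only from \eqref{eq:compare}, where the error $\tau/n$ of the chart competes with $1/\tau$.
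\end{remark}

\section{Bipartite Matching}\label{sec:bi}
We use the following identity \cite[Theorem 2]{Xu}. Let $y_1,\dots,y_n\in M$ be fixed, let $X_1,\dots,X_n$ be independent with law $\m$, and let $(w_i)$ be uniform on the simplex. Then
\[
\E\min_{\mathfrak s\in S_n}\sum_id(X_i,y_{\mathfrak s(i)})^2=n\,\E\,W_2^2\Big(\m,\sum_iw_i\delta_{y_i}\Big).
\]
Averaging over the $y_i$ shows that $E_n^{\rm bi}$ is the quantity $E_n$ of \eqref{eq:En} with $\sigma=2$. So Theorem \ref{thm:bi} is the case $\sigma=2$ of Theorem \ref{thm:general}. The only missing piece is Proposition \ref{prop:cov} for random masses.

\begin{proof}[End of the proof of Proposition \ref{prop:cov}]
We keep the earlier notation. By \eqref{eq:NZ} and \eqref{eq:FZ}, it is enough to prove
\begin{equation}\label{eq:goal}
|\E[(\hat\mu-N)F]|\preceq\eps\lambda .
\end{equation}

\emph{Step 4: integration by parts in the masses.} For fixed points, the flow
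\[
w_i(s)=\frac{w_ie^{s\zeta(X_i)}}{\sum_jw_je^{s\zeta(X_j)}}
\]
preserves the simplex and has Jacobian $\prod_iw_i(s)/w_i$. Its velocity $w_i(\zeta(X_i)-\hat\mu/n)$ therefore has divergence $N-\hat\mu$. By \eqref{eq:dual} and \eqref{eq:crude}, $F$ is Lipschitz in the masses, with gradient $\varphi$ along the simplex. Hence
\begin{equation}\label{eq:massibp}
\E[(\hat\mu-N)F]=\E\int(\zeta-\hat\mu/n)\,\varphi\,d\mu .
\end{equation}

By \eqref{eq:varphi}, $\varphi(x(y))=\eps b-g'-\theta$. By \eqref{eq:resp}, both $\int g'$ and $\int\theta^2/\tau$ are $\tO(\eps^2)$. Since $\theta\rho=\tau(\rho-\rho')+O(\theta^2/\tau)$, we deduce from \eqref{eq:drho} that
\begin{equation}\label{eq:theta}
\int\theta\rho=\tO(\eps^2),\qquad\int\zeta\theta\rho=-\frac{\eps\tau}{1+\tau\lambda}G+\tO(\eps\lambda).
\end{equation}
Moreover $\int|b|\,d\pi\preceq\lambda L$, $\int|\zeta(x)b|\,d\pi\preceq\lambda$ and $|\hat\mu|\preceq L$. Therefore
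\[
\int(\zeta-\hat\mu/n)\,\varphi\,d\mu=\frac{\eps\tau}{1+\tau\lambda}G-Y+\tO(\eps\lambda),\qquad Y=\int(\zeta(x)-\zeta(y))\theta(y)\,d\pi .
\]
In view of \eqref{eq:EG} and \eqref{eq:massibp}, it remains to show that $\E|Y|\preceq\eps\lambda$.

\emph{Step 5: the estimate of $Y$.} Lemma \ref{lem:margin} and \eqref{eq:resp} give
\[
\sum_B\Big(\int_B|\nabla\theta|\Big)^2\preceq\eps^2\lambda^2,\qquad\|\theta\|_2\preceq\sqrt\tau\,\eps\lambda .
\]
Put $\bar\theta=P_2\theta$. The Poincar\'e inequality on unit balls and \eqref{eq:heat} imply
\begin{equation}\label{eq:smooth}
\|\nabla P_1\theta\|_2^2+\|\nabla\bar\theta\|_*^2+\sum_B\Big(\int_B|\theta-\bar\theta|\Big)^2\preceq\eps^2\lambda^2 .
\end{equation}
Write the integrand of $Y$ as
\[
(\zeta\bar\theta)(x)-(\zeta\bar\theta)(y)+\zeta(x)\big(\bar\theta(y)-\bar\theta(x)\big)+(\zeta(x)-\zeta(y))(\theta-\bar\theta)(y).
\]
Since $\|\zeta\|_*\preceq1$, \eqref{eq:smooth} gives $Y=\int\zeta\bar\theta\,d(\mu-\rho)+\tO(\eps\lambda)$. We may replace $\rho$ by $1$ here, because $\|\bar\theta\|_2\|\rho-1\|_\infty\preceq\eps\lambda$. The same bound and \eqref{eq:theta} show that $|\hat\theta_0|\preceq\eps\lambda$.

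Expanding $\bar\theta$ in eigenfunctions and using the Cauchy--Schwarz inequality,
\[
\Big|\int\zeta\bar\theta\,d(\mu-1)\Big|^2\le\Big(\sum_{j\ge0}(\lambda_j+L^{-2})e^{-2\lambda_j}\hat\theta_j^2\Big)\,\Xi\preceq\eps^2\lambda^2\,\Xi,
\]
where we used \eqref{eq:smooth} and set
\[
\Xi=\sum_{j\ge0}\frac{e^{-2\lambda_j}}{\lambda_j+L^{-2}}\Big(\int\zeta f_j\,d(\mu-1)\Big)^2 .
\]
The last square has expectation at most $2\int\zeta^2f_j^2$. By \eqref{eq:heat},
\[
\E\,\Xi\le2\int\zeta(y)^2\int_0^\infty e^{-u/L^2}p_{u+2}(y,y)\,du\,dy\lesssim\log L .
\]
Thus $\E|Y|\preceq\eps\lambda$, which proves \eqref{eq:goal}.
\end{proof}

\appendix
\section{Two Elementary Expansions}
\begin{lemma}\label{lem:spectral}
As $t\to0$,
\[
S_M(t)-\frac1{4\pi}\Big(\log\frac1t+\gamma\Big)-h_M=
\begin{cases}
t+O(e^{-1/(C\sqrt t)})&\text{if $M$ is closed and flat},\\
-\frac12\sqrt t+\frac34t+O(e^{-1/(C\sqrt t)})&\text{if $M=[0,1]^2$},\\
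O(t)&\text{if $M$ is closed}.
\end{cases}
\]
\end{lemma}
\begin{proof}
Let $\Theta(s)=1+\sum_{k\ge1}e^{-s\Lambda_k}$. Then
\[
S_M(t)=\int_0^\infty e^{-u}\int_{tu}^\infty(\Theta(s)-1)\,ds\,du .
\]
For $s\le1$ the method of images gives $\Theta(s)=\frac1{4\pi s}+O(e^{-1/Cs})$ on closed flat surfaces, and $\Theta(s)=\big(\frac1{2\sqrt{\pi s}}+\frac12\big)^2+O(e^{-1/Cs})$ on the square. On any closed surface $\Theta(s)=\frac1{4\pi s}+O(1)$ by \cite{MS}. The claim follows by integration, the constant being fixed by the definition of $h_M$.
\end{proof}

\begin{lemma}\label{lem:interp}
Suppose that for every large $k$ there is a polynomial $Q_k$ of degree at most $4$ such that $|r_n-Q_k(n^{-1/2})|\le Ck^C2^{-k}$ for $2^k\le n\le2^{k+2}$. Then $r_n=\beta+\beta'n^{-1/2}+O(\log^{C'}n/n)$ for some $\beta,\beta',C'$.
\end{lemma}
\begin{proof}
Let $a_{k,j}$ be the coefficient of degree $j$ of $Q_k$. Lagrange interpolation at five evenly spaced values of $n$ in $[2^{k+1},2^{k+2}]$ gives
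\[
|a_{k+1,j}-a_{k,j}|\lesssim k^C2^{k(j/2-1)} .
\]
For $j=0,1$ the coefficients converge, to $\beta$ and $\beta'$, with errors $O(k^C2^{k(j/2-1)})$. For $j\ge2$ we get $|a_{k,j}|\lesssim k^{C+1}2^{k(j/2-1)}$. Substitute these bounds in $Q_k(n^{-1/2})$.
\end{proof}

\end{document}
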